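\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\BB}{\mathcal B}
\newcommand{\WW}{\mathcal W}
\newcommand{\VV}{\mathcal V}
\newcommand{\Ss}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\newcommand{\SU}{\operatorname{SU}(2)}
\newcommand{\SO}{\operatorname{SO}(3)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Pin}{\operatorname{Pin}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Dynamics on moduli spaces of non-orientable surfaces]
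{Topological Dynamics on Moduli Spaces of Non-orientable Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a compact non-orientable surface of genus at least three.
Its mapping class group acts on the moduli space of flat
$\SU$-connections with prescribed boundary holonomy. We prove that the
orbit of a connection is dense if and only if its holonomy group is
dense in $\SU$. The only exception is genus three with central boundary
holonomy, where no orbit is dense. This answers a question of Palesi in
genus at least three, and so for every closed surface to which it
applies. We also show that the connections with dense holonomy carry
only one invariant probability measure.
\end{abstract}
\maketitle

\section{Introduction}
Let $N$ be the connected sum of $k$ projective planes with $n\ge0$ open
discs removed. Write $\pi=\pi_1(N)$, and let $C_1,\dots,C_n\in\pi$ be
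loops around the boundary circles. Choose conjugacy classes
$\mathcal C_1,\dots,\mathcal C_n$ in $G=\SU$, and let $n_0$ be the number
of them that are not central.

\begin{defin}
The relative representation space and the moduli space are
$$
\RR=\{\rho\in\Hom(\pi,G):\rho(C_j)\in\mathcal C_j,\ 1\le j\le n\},
\qquad \M=\RR/G .
$$
\end{defin}

Let $\Gamma$ be the group of isotopy classes of diffeomorphisms of $N$
that are the identity on $\partial N$. It acts on the compact space $\M$.
For orientable surfaces, Goldman \cite{Go2} proved that the corresponding
action is ergodic for the symplectic measure. A non-orientable surface
provides no symplectic form, but Palesi \cite{Pa} constructed a finite
invariant measure $\nu$ on $\M$ and proved:

\begin{thm}[Palesi]\label{thm:palesi}
If $\chi(N)\le-2$ and no $\mathcal C_j$ is central, then $\Gamma$ acts
ergodically on $(\M,\nu)$.
\end{thm}

Ergodicity gives no information about a prescribed orbit. There is one
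evident obstruction to density: the closure of $\rho(\pi)$ in $G$ is
constant along an orbit, up to conjugacy. Palesi
\cite[Remark 5]{Pa} asked whether this is the only obstruction, that is,
whether a representation with dense image has a dense orbit in $\M$.

For orientable surfaces of positive genus this problem was treated by
Previte and Xia \cite{PX1,PX2}. Golsefidy and Tamam \cite{GT} later
studied orbit closures for orientable surfaces over more general fields,
and their description involves some exceptional cases. In genus zero a
representation with dense image can have a finite orbit \cite{PX3}.

A non-orientable surface contains a one-holed torus exactly when $k\ge3$,
so this condition plays the role of positive genus. We answer Palesi's
question for all such surfaces.

\begin{thm}\label{thm:main}
Suppose that $k\ge3$ and $k+n_0\ge4$. The $\Gamma$-orbit of
$[\rho]\in\M$ is dense in $\M$ if and only if $\rho(\pi)$ is dense in $G$.
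\end{thm}

\begin{thm}\label{thm:measure}
Under the same hypotheses, there is at most one $\Gamma$-invariant Borel
probability measure on $\M$ that gives full mass to the classes with
dense image. Any such measure is absolutely continuous.
\end{thm}

In the setting of Theorem~\ref{thm:palesi}, this measure is therefore the
normalization of $\nu$. Both theorems hold for the subgroup of $\Gamma$
generated by Dehn twists, since the proofs use no other mapping classes.

The condition $k+n_0\ge4$ is necessary. If $k=3$ and $n_0=0$, every $\rho$
induces an $\SO$-representation of the closed surface of genus three.
That surface has, up to isotopy, just one one-sided curve with orientable
complement. The absolute value of the trace of this curve is a
non-constant invariant continuous function on $\M$, so no orbit is dense.

An $\SO$-representation of a closed surface lifts to $G$ once a disc is
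removed, with boundary holonomy $\pm1$. Theorem~\ref{thm:main} therefore
also covers non-trivial bundles:

\begin{cor}
Let $N$ be closed and non-orientable with $\chi(N)\le-2$. A
representation of $\pi$ onto a dense subgroup of $\SU$ has dense orbit in
$\M$. A representation onto a dense subgroup of $\SO$ has dense orbit
among the classes with the same second Stiefel--Whitney class.
\end{cor}

Our argument needs a one-holed torus, and it leaves the following open.

\begin{question}
Does a representation with dense image have a dense orbit when
$k\in\{1,2\}$ and $k+n_0\ge4$?
\end{question}

\subsection{Outline of the Proof}
A Dehn twist moves each representation along a circle, by an angle read
off from the holonomy of the twisting curve. When that holonomy has
infinite order, the orbit closure contains the whole circle. These
circles are the orbits of Goldman's twist flows \cite{Go1,Go2}, and
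Section~\ref{sec:frames} records them in coordinates. Starting from
$\rho$, we follow such circles until we obtain a submanifold $\WW$ of the
largest possible dimension. The task is to prove that $\WW$ is open.

The first step is to find a one-holed torus on which $\rho$ has dense
image. This is stated in Section~\ref{sec:handle} and proved in the
Appendix. The orientable case is due to Previte and Xia \cite{PX2}, who
adapted an idea of Gallo, Kapovich and Marden \cite{GKM}. The
non-orientable case does not follow formally from it, because a subsurface
with the crosscaps removed sees only the squares of their cores. We
recover the cores by an arithmetic argument. The use of integrality and
Galois conjugation for this purpose comes from \cite{PSW,BGMW}.

The second step, in Section~\ref{sec:torus}, uses this torus to absorb
changes made elsewhere. We show that $\WW$ allows a boundary loop or a
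crosscap to be conjugated on its own, unless one explicit equation holds.
In Section~\ref{sec:crosscaps} we use crosscap slides to avoid this
equation and to vary the traces of the one-sided curves.
Section~\ref{sec:end} deduces the two theorems. It combines the
maximal-rank argument behind Sussmann's orbit theorem \cite{Su} with the
approach to ergodicity of Goldman and Xia \cite{GX}. Cantat and Dujardin
\cite{CD} classify invariant measures on algebraic surfaces by a similar
use of fibrewise translations.

\subsection{Some definitions}
From now on $k\ge3$ and $k+n_0\ge4$. We identify $G$ with the unit sphere
in the quaternions $\HH$, so that $\tr=2\re$ and $\g=\im\HH$.

\begin{defin}
\mbox{}
\begin{enumerate}
\item A representation is generic if its image is dense in $G$. The set
of generic points of $\RR$ is denoted by $\RR^*$.
\item A handle is an embedded one-holed torus. It is generic for $\rho$
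if the restriction of $\rho$ to it is generic. A handle curve is a
non-separating simple closed curve in some handle.
\item Capital Latin letters denote elements of $\pi$, and the
corresponding small letters denote their images under $\rho$. The order
of a curve is the order of its image.
\item For $s\ne\pm1$ in $G$, the axis of $s$ is the line $\R\im s$. We
write $\Spin(s)$ for the circle centralizing $s$ and $\Pin(s)$ for the
normalizer of this circle. The elements of $\Pin(s)\setminus\Spin(s)$ are
called flips. A flip has square $-1$ and inverts $\Spin(s)$.
\end{enumerate}
\end{defin}

A subgroup of $G$ that is not dense is finite or lies in some $\Pin(s)$.
Being generic is an open condition.

\section{Frames and Twist Flows}\label{sec:frames}

\subsection{Frames}
The complement of any handle is a disc with $k-2$ crosscaps and $n$
holes. Put $r=k-2+n$. A \emph{frame} is a standard system of generators
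$(A,B;P_1,\dots,P_r)$ of $\pi$ adapted to such a decomposition. The loops
$A,B$ generate the handle. Each \emph{piece} $P_i$ is either the core of a
crosscap or a loop around a hole, and the two kinds may come in any
order. Put $X_i=P_i^2$ for a crosscap and $X_i=P_i$ for a hole. The
relation is
$$
[A,B]X_1\cdots X_r=1,\qquad [A,B]=ABA^{-1}B^{-1}.
$$
We write $D=X_1\cdots X_r$. The loops $A,B,X_1,\dots,X_r$ generate the
fundamental group of an orientable subsurface $\Sigma$ of genus one.

The following standard changes of cut system take frames to frames, as do
their inverses. Generators that are not mentioned stay the same.
\begin{itemize}
\item[(H)] \emph{Handle moves.} Replace $(A,B)$ by $(A,BA)$ or by
$(AB,B)$.
\item[(B)] \emph{Braid moves.} Replace $(P_i,P_{i+1})$ by
$(P_{i+1},X_{i+1}^{-1}P_iX_{i+1})$.
\item[(S)] \emph{Slides.} If $P_1=M$ is a crosscap and $Y=X_2$, replace
$(M,P_2)$ by $(MP_2^{-1}M^{-1},MY)$. Here $MY$ is the new crosscap, and
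$$
M^2Y=(MY^{-1}M^{-1})(MY)^2 .
$$
\item[(T)] \emph{Twists.} For $0\le j\le r$ put
$\gamma=B^{-1}X_1\cdots X_j$, which is a handle curve. Replace $A$ by
$\gamma A$, and $P_i$ by $\gamma P_i\gamma^{-1}$ for $i>j$.
\end{itemize}
Braid moves bring any one piece, unchanged, to the first or the last
place. The pieces that it passes are conjugated by $X_i^{\pm1}$, where
$P_i$ is the moving piece. The moves (H), (B) and (S) preserve the handle
and the loop $D$. The moves (B), (S) and (T) preserve $B$.

Let $\Ss$ be the set of loops $B^{-1}$ that occur in frames obtained from
a given frame by handle moves. It contains
$$
S_1=B^{-1},\qquad S_2=(BA)^{-1},\qquad S_3=(BAB)^{-1}.
$$
Any two of these three loops generate the handle.

\begin{lemma}\label{lem:H}
Suppose that $a$ and $b$ do not commute, and put
$$
H=\{h\in\HH:\re(dh)=\re h\}.
$$
Then $H$ is a hyperplane that does not contain $1$. It contains
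$\rho(\Ss)$, and it is spanned by $s_1,s_2,s_3$.
\end{lemma}
\begin{proof}
Since $d\ne1$, the set $H$ is a hyperplane and $1\notin H$. The loop
$DB^{-1}=(BA)B^{-1}(BA)^{-1}$ is conjugate to $B^{-1}$, so
$\rho(\Ss)\subset H$. The quaternions $1,a,ab$ are linearly independent.
Hence so are $b,ba,bab$, and so are their conjugates $s_1,s_2,s_3$.
\end{proof}

\subsection{The twist flows}
Let $\gamma$ be a two-sided simple closed curve, and suppose that
$\rho(\gamma)=\exp(\theta\xi)$ with $0<\theta<\pi$ and $\xi\in\g$ a unit
vector. Cut along $\gamma$ and reglue by $g=\exp(t\xi)$. After a choice of
base paths, this defines a real analytic, $G$-equivariant,
$2\pi$-periodic flow $\Phi^t$ on $\{\rho\in\RR:\rho(\gamma)\ne\pm1\}$.
The flow preserves $\theta$, and the map $\rho\mapsto\Phi^{\theta}\rho$ is
induced by an automorphism of $\pi$ that represents a Dehn twist in
$\gamma$; see \cite{Go1,Go2,Pa}. There are countably many such flows. We
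need two families of them.

For $\gamma=B^{-1}X_1\cdots X_j$, the flow is
\begin{equation}\label{eq:flow1}
a\mapsto ag,\qquad b\mapsto g^{-1}bg,\qquad
p_i\mapsto g^{-1}p_ig\quad(i\le j),
\end{equation}
with the other pieces fixed. When $j=0$ it changes only $a$.

Next suppose that $P_1=M$ is a crosscap. Put
$$
W=B^{-1}M,\qquad U=WBW^{-1},\qquad V=AW^{-1}.
$$
Then the relation becomes
\begin{equation}\label{eq:klein}
VUV^{-1}U\cdot W^2X_2\cdots X_r=1 .
\end{equation}
This is Dyck's description of a handle with a crosscap as a Klein bottle
with a crosscap. The loop $W$ is a one-sided simple curve, and
$\delta=W^2X_2$ is a separating simple curve. The group of one side of
$\delta$ is generated by $W,P_2$, and that of the other by
$U,V,P_3,\dots,P_r$. The flow of $\delta$ conjugates the first side by $g$
and fixes the second. Since $M=W^{-1}(UW)W$, along this flow
\begin{equation}\label{eq:flow2}
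(\Phi^t\rho)(M)\ \text{ is conjugate to }\ u\,gwg^{-1}.
\end{equation}

\subsection{The generic locus}
Fix a handle. The values of $\rho$ on the pieces form a point of the
connected manifold
$\BB\cong G^{k-2}\times\mathcal C_1\times\dots\times\mathcal C_n$ of
representations of the complement of the handle. Let
$$
f:\RR\longrightarrow\BB
$$
be the restriction map, and put $\beta=\dim\BB$.

\begin{prop}\label{prop:connected}
The set $\RR^*$ is a connected real analytic manifold, and it is dense in
$\RR$.
\end{prop}
\begin{proof}
The space $\RR$ is the fibre over $1$ of the relation map
$G^2\times\BB\to G$. Differentiate this map in one variable at a time. It
fails to be a submersion at $\rho\in\RR$ exactly when some non-zero
$\xi\in\g$ is fixed by $a$, $b$ and the holes, and is negated by the
crosscaps. No generic representation has this form. Every singular point
is a limit of regular points: first move $a$ within $\exp(\R\xi)$ so that
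it is not central, and then move one crosscap out of $\xi^\perp$ through
elements of trace zero. Neither change affects the relation. So the
regular points form a dense manifold of dimension $\beta+3$.

The set $\BB_0=\{d=\pm1\}$ has codimension at least two in $\BB$. To see
this, solve $d=\pm1$ for one crosscap $m$. There are finitely many
solutions, unless the cyclic product of the other $x_i$ is central, in
which case the solutions have dimension two. This product is not
identically central, because $k+n_0\ge4$.

Over $\BB\setminus\BB_0$ the map $f$ is a fibre bundle. The fibre is
$\{(a,b):[a,b]=d^{-1}\}$. The map $(a,b)\mapsto b^{-1}$ makes this fibre a
circle bundle over the two-sphere $H\cap G$, so it is connected and
three-dimensional. The non-generic pairs in it fall into finitely many
conjugacy classes. Indeed, either they generate one of the three binary
polyhedral groups, or two of $\tr a,\tr b,\tr ab$ vanish, and then $\tr d$
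determines the third up to sign. These pairs therefore form a set of
dimension at most one. It follows that the set $\RR_1$ of representations
for which our handle is generic is connected.

The fibres of $f$ over $\BB_0$ have dimension at most four. Hence
$\dim(\RR\setminus\RR_1)\le\beta+2$, and $\RR_1$ is dense in $\RR$. Since
$\RR_1\subset\RR^*$, the result follows.
\end{proof}

\section{Generic Handles}\label{sec:handle}
We use two results on orientable surfaces.

\begin{thm}[Previte--Xia]\label{thm:PX}
Let $\Sigma$ be a compact connected orientable surface of positive genus,
and let $\rho:\pi_1(\Sigma)\to G$ be generic.
\begin{enumerate}
\item Some handle in $\Sigma$ is generic for $\rho$
\cite[Proposition 3.1]{PX2}.
\item If $\Sigma$ is a one-holed torus, the mapping class group orbit of
$[\rho]$ is dense among the classes with the same boundary trace
\cite{PX1}.
\end{enumerate}
\end{thm}

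A finitely generated field contains only finitely many traces of elements
of finite order. So (2) implies that \emph{every generic handle contains a
handle curve of infinite order}. We extend (1) as follows.

\begin{prop}\label{prop:handle}
Every $\rho\in\RR^*$ has a generic handle.
\end{prop}

The proof is in the Appendix and does not depend on
Sections~\ref{sec:torus}--\ref{sec:end}. Assuming that no handle is
generic, we first show that all handle curves have finite order. We then
show that the whole image of $\rho$ is finite. For $k\ge4$ this is quick,
since every one-sided curve is disjoint from a handle. For $k=3$ that
fails, and we argue on a Bruhat--Tits tree with the curve $\delta$.

\section{The One-holed Torus}\label{sec:torus}

\begin{defin}
Let $\WW\subset\RR^*$ be a connected real analytic submanifold. A
two-sided simple closed curve is active if it has infinite order at some
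point of $\WW$. We call $\WW$ saturated if it is tangent to the
conjugation action of $G$, and to the twist flows of all active curves
wherever these flows are defined.
\end{defin}

A curve whose trace is not constant on $\WW$ is active. By analyticity, an
active curve has infinite order at almost every point of $\WW$. In
particular, a connected open subset of a saturated submanifold is
saturated. This section and the next prove:

\begin{prop}\label{prop:open}
Every saturated submanifold has the same dimension as $\RR^*$.
\end{prop}

Let $\WW$ be saturated. By Proposition~\ref{prop:handle}, after shrinking
$\WW$ we may assume that one handle is generic at all its points. Until
the end of Section~\ref{sec:crosscaps}, all frames have this handle. Note
that $d\ne\pm1$ on $\WW$, because commuting and anticommuting pairs are
not generic.

\begin{lemma}\label{lem:fibre}
Near each of its points, $\WW$ contains the fibre of $f$ through that
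point.
\end{lemma}
\begin{proof}
Some non-separating curve in the handle is active, by
Section~\ref{sec:handle}. Suppose that $B$ is active in some frame. Along
its flow,
$$
\tr(ag)=\tr(a)\cos t+\tr(a\xi)\sin t .
$$
If this were constant, $a$ would be a flip in $\Pin(b)$, and the handle
would not be generic. So $A$ is active. Any two non-separating curves in a
handle are joined by a chain in which consecutive curves cross once.
Hence all of them are active.

The flows of $B$ and $BA$ move $a$ in the directions $a\im b$ and
$a\im(ba)$, which are independent. The flow of $A$ fixes $a$ and moves
$b$. All three flows preserve $f$, so they span the tangent space of its
three-dimensional fibre.
\end{proof}

Consequently, for each $S\in\Ss$, the value $s$ can be moved through an
open subset of the sphere $H\cap G$ while we stay in $\WW$ and keep all
pieces fixed.

For each $L\in\pi$ the set $\{\rho\in\WW:\rho(L)=\pm1\}$ is analytic, and
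$\pi$ is countable. So we can fix $\rho\in\WW$ with the following
property:
\begin{equation}\label{eq:general}
\text{every relation $\rho(L)=\pm1$ that holds at $\rho$ holds on all of
$\WW$.}
\end{equation}
This applies to the condition $\tr\rho(L)=0$, which is equivalent to
$\rho(L^2)=-1$. Put
$$
\VV=df(T_\rho\WW)\subset T_{f(\rho)}\BB .
$$
By Lemma~\ref{lem:fibre}, it suffices to prove that
$\VV=T_{f(\rho)}\BB$.

\begin{defin}
A loop $Z$ is blocked if $z^2=-d$.
\end{defin}

The two square roots of $-d$ are $\pm(d-1)/|d-1|$. Thus $Z$ is blocked
exactly when the linear form $h\mapsto\re(hz)$ vanishes on $H$. The values
of any two blocked loops agree up to sign. These values have non-zero
trace and non-central square.

\begin{lemma}\label{lem:block}
Suppose that $Z=X_1\cdots X_j$ is not blocked. For $\xi\in\g$, let $v_\xi$
be the tangent vector to $\BB$ that conjugates $p_1,\dots,p_j$ by
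$\exp(t\xi)$ and fixes the other pieces. Then
$$
\{\xi\in\g:v_\xi\in\VV\}+\R\im z=\g .
$$
If $j=1$, then $v_\xi\in\VV$ for all $\xi\in\g$.
\end{lemma}
\begin{proof}
Let $S\in\Ss$. A non-zero linear form on $H$ is not constant on any open
subset of $H\cap G$. So the trace of $SZ$ is not constant on $\WW$, and
$SZ$ is active. By \eqref{eq:flow1}, $v_\xi\in\VV$ for $\xi=\im(sz)$.
By Lemma~\ref{lem:H} and linearity, the same holds for all
$\xi\in\im(Hz)$. Since $1\notin H$, we have $Hz+\R z=\HH$. Taking
imaginary parts proves the first assertion. If $j=1$, then $p_1$ commutes
with $z$, so $v_{\im z}=0$.
\end{proof}

\section{The Crosscaps}\label{sec:crosscaps}
We keep the notation of Section~\ref{sec:torus}. Call a frame
\emph{degenerate} if one of its loops $X_i$ is blocked.

\subsection{Degenerate frames}
\begin{lemma}\label{lem:degenerate}
In a degenerate frame, exactly two of $x_1,\dots,x_r$ are not central, and
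both of the corresponding loops are blocked.
\end{lemma}
\begin{proof}
Move a blocked piece to the last place. Conjugation by $x_r^{\pm1}$ does
not affect whether a value is central or blocked. By \eqref{eq:general},
the relation $x_r^2=-d$ holds on $\WW$. So no vector of $\VV$ fixes $x_r$
and changes $d$.

Suppose that some other $X_i$ is not blocked and has non-central value.
Move it to the first place. By Lemma~\ref{lem:block}, we may conjugate it
alone. This changes $d$ and fixes $x_r$, which is impossible. Hence every
non-central $x_i$ equals $\pm x_r$.

Let $\ell$ be the number of non-central $x_i$. If $\ell=1$, then
$x_r^2=-d=\pm x_r$, so $x_r$ is central, a contradiction. If $\ell\ge3$,
move two of them, other than the last, to the front. Then $Z=X_1X_2$ has
the value $\pm x_r^2$, which is neither central nor blocked.
Lemma~\ref{lem:block} gives $v_\xi\in\VV$ with $\xi$ not commuting with
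$z$. This vector also changes $d$ and fixes $x_r$. So $\ell=2$.
\end{proof}

In particular, the $x_i$ of a degenerate frame commute with one another,
and braid moves preserve both degeneracy and non-degeneracy.

We shall use the following observation several times. If $m$ and $y$ do
not commute, then conjugating $m$ alone in a suitable direction $\xi$
changes $\tr(my)$ to first order. Indeed, the derivative is
$\tr([\xi,m]y)$, where $[\xi,m]=\xi m-m\xi$, and this is a non-zero
multiple of $\det(\xi,\im m,\im y)$.

\begin{lemma}\label{lem:nondegenerate}
There is a non-degenerate frame.
\end{lemma}
\begin{proof}
Start with a degenerate frame. Since it has two blocked loops, we may
arrange that $P_1=M$ is a crosscap and that $Y=X_2$ is blocked. Apply the
slide (S), and suppose that the new frame is also degenerate. The value
$my^{-1}m^{-1}$ is not central, so it equals $\pm y$ by
Lemma~\ref{lem:degenerate}. The sign is $+$, because $\tr y\ne0$. Thus $m$
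is a flip in $\Pin(y)$, and
$$
m^2=-1,\qquad \tr(my)=0 .
$$
The first equation shows that $X_1$ is not blocked. So in the original
frame $m$ can be conjugated alone, and this changes $\tr(my)$. By
\eqref{eq:general}, that contradicts the second equation.
\end{proof}

\subsection{Non-degenerate frames}
\begin{lemma}\label{lem:classes}
In a non-degenerate frame, $\VV$ contains the tangent space to the product
of the conjugacy classes of $p_1,\dots,p_r$.
\end{lemma}
\begin{proof}
Move $P_j$ to the first place and apply Lemma~\ref{lem:block}. In the
original frame, the resulting vectors move $p_j$ in an arbitrary direction
within its class. They keep $p_i$ in its class for $i<j$, and they fix
$p_i$ for $i>j$. The lemma follows by induction on $j$.
\end{proof}

It remains to vary the traces of the crosscaps.

\begin{lemma}\label{lem:trace}
Let $M$ be a crosscap in a non-degenerate frame, and suppose that
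$x_i\ne\pm1$ for some other piece $P_i$. Then $m\ne\pm1$, and some vector
of $\VV$ changes $\tr m$ and changes the trace of no other piece.
\end{lemma}
\begin{proof}
Braid moves preserve the conjugacy classes of the pieces. So we may assume
that $M=P_1$ and that $Y=X_2$ has non-central value.

Suppose that $m=\pm1$, and put $S=B^{-1}$. By \eqref{eq:general}, $M$ is
central on all of $\WW$. The curve $\delta=(SM)^2Y$ then has trace
$$
\tr(s^2y)=\tr(s)\tr(sy)-\tr(y).
$$
Both $\tr(s)$ and $\tr(sy)$ are non-zero linear forms in $s\in H$, the
first because $d\neq\pm1$ and the second because $Y$ is not blocked. Their
product is a non-zero quadratic form of rank at most two on a
three-dimensional space. So it is not constant on any open subset of
$H\cap G$, and $\delta$ is active. Since $s$ can be moved in a
two-dimensional family with $y$ fixed, \eqref{eq:general} shows that $s$
does not commute with $y$. Hence $w=\pm s$ does not commute with
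$\rho(\delta)=s^2y$. Now $uw=\pm1$, so by \eqref{eq:flow2} the flow of
$\delta$ carries $m$ to a conjugate of $\pm w^{-1}gwg^{-1}$. This has
non-zero derivative at $t=0$, which is impossible if $M$ is central on
$\WW$. Therefore $m\ne\pm1$.

By Lemma~\ref{lem:classes}, $m$ can be conjugated alone. If $m$ commuted
with $y$, a conjugation off their common axis would destroy this relation
to first order, contrary to \eqref{eq:general}. So $m$ and $y$ do not
commute. In the same way $\tr(my)\ne0$. Hence $m'=my$ has non-central
square.

Apply the slide (S), and put $y'=my^{-1}m^{-1}$. The elements $y'$ and
$m'$ generate the same group as $m$ and $y$. So $y'$ does not commute with
$m'$, nor with $m'^2$, and the new frame is non-degenerate. By
Lemma~\ref{lem:classes} we may conjugate $m'$ alone in the new frame. This
changes $\tr m=\tr(y'm')$. It keeps $p_2$ in its conjugacy class, and it
fixes $p_3,\dots,p_r$.
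\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:open}]
Take a non-degenerate frame. Since $d\ne\pm1$, some $x_i$ is not central.
Lemma~\ref{lem:trace} applies to every crosscap other than $P_i$. The
traces of these crosscaps are then non-constant on $\WW$, so their squares
are not central at $\rho$, by \eqref{eq:general}. If $P_i$ is itself a
crosscap, the hypothesis $k+n_0\ge4$ provides another crosscap or a
non-central hole. So Lemma~\ref{lem:trace} applies to $P_i$ as well.

Thus no crosscap is central, and $\VV$ varies their traces independently.
With Lemma~\ref{lem:classes}, this gives $\VV=T_{f(\rho)}\BB$.
\end{proof}

\section{Genus $k$ with $n$ Boundary Components}\label{sec:end}
Fix $\rho\in\RR^*$. Let $\Phi_1,\dots,\Phi_\ell$ be twist flows of curves
$\gamma_1,\dots,\gamma_\ell$, where $\ell\ge0$. For $0\le i\le\ell$ and
$(g,t)$ in a connected open set $\Omega\subset G\times\R^\ell$, put
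$$
F_i(g,t)=g\,\bigl(\Phi_i^{t_i}\circ\dots\circ\Phi_1^{t_1}\rho\bigr)\,g^{-1}.
$$
We call $F=F_\ell$ a \emph{patch} at $\rho$ if every $F_i$ is defined on
$\Omega$ with values in $\RR^*$, and each $\gamma_i$ has infinite order
under $F_{i-1}(\omega)$ for almost every $\omega\in\Omega$.

\begin{lemma}\label{lem:patch}
Some patch at $\rho$ is a submersion into $\RR^*$.
\end{lemma}
\begin{proof}
Choose a patch $F$ whose maximal rank is as large as possible. After
shrinking $\Omega$, it is a submersion onto a connected analytic
submanifold $\WW$, which is tangent to the conjugation action. Suppose
that the flow $\Phi$ of an active curve is not tangent to $\WW$ at
$F(\omega_0)$. Then $(\omega,t)\mapsto\Phi^tF(\omega)$, restricted to a
neighbourhood of $(\omega_0,0)$, is a patch of larger rank. So $\WW$ is
saturated, and Proposition~\ref{prop:open} applies.
\end{proof}

We also need ergodicity. Since central boundary classes are allowed, we
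include a proof.

\begin{lemma}\label{lem:ergodic}
A bounded measurable function $\varphi$ on $\RR^*$ that is invariant under
conjugation and under Dehn twists is constant almost everywhere.
\end{lemma}
\begin{proof}
Suppose that $\gamma$ has infinite order at some point of $\RR^*$. By
Proposition~\ref{prop:connected} and analyticity, it has infinite order
almost everywhere. The Dehn twist is then an irrational rotation on almost
every orbit of the flow. Hence $\varphi(\Phi^t\rho')=\varphi(\rho')$ for
almost every $(t,\rho')$.

Take a submersive patch at $\rho$, and let $F^{\rho'}$ be given by the same
formula with $\rho'$ in place of $\rho$. Shrink $\Omega$. For $\rho'$ near
$\rho$, the maps $F^{\rho'}$ are then submersions, and their images contain
a common open set $O$. By the first paragraph,
$\varphi\circ F^{\rho'}=\varphi(\rho')$ almost everywhere, for almost every
such $\rho'$. So $\varphi=\varphi(\rho')$ almost everywhere on $O$, and
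$\varphi$ is essentially constant near $\rho$. Since $\RR^*$ is connected,
the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho$ be generic, and let $\mathcal O\subset\RR$ be the preimage of
the closure of the orbit of $[\rho]$ under Dehn twists. If
$\rho'\in\mathcal O$ and $\rho'(\gamma)$ has infinite order, then
$\mathcal O$ contains the orbit of $\rho'$ under the flow of $\gamma$.
Hence $\mathcal O$ contains almost every value of any patch at $\rho$.
Being closed, it contains all of them. By Lemma~\ref{lem:patch},
$\mathcal O$ has interior points in $\RR^*$. By Lemma~\ref{lem:ergodic} it
has full measure in $\RR^*$, and by Proposition~\ref{prop:connected} it
equals $\RR$.

Conversely, the non-generic classes form a proper closed invariant subset
of $\M$, so none of them has a dense orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
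Lift the measure to a conjugation-invariant measure on $\RR^*$. Its
singular part is also invariant. Suppose that this part is not zero, and
normalize it to a probability measure $\sigma$. It is carried by a Borel
set $E$ of Lebesgue measure zero.

For each twist flow, consider the Markov operator that replaces a point by
the uniform measure on the closure of its orbit under the corresponding
Dehn twist. This operator is a limit of ergodic averages, so it preserves
$\sigma$. Averaging over conjugation also preserves $\sigma$. There are
only countably many finite products of these operators. So there is a
$\rho\in\RR^*$ for which every such product, applied to the point mass at
$\rho$, gives full mass to $E$.

Let $F$ be a submersive patch at $\rho$. The corresponding product
dominates a positive multiple of the image under $F$ of Lebesgue measure
on a small open subset of $\Omega$. This image is absolutely continuous,
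so it gives no mass to $E$. This is a contradiction. Thus every invariant
probability measure on $\RR^*$ is absolutely continuous, and
Lemma~\ref{lem:ergodic} shows that there is at most one.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:handle}}
Let $\rho$ be generic, and assume that no handle is generic. By
Theorem~\ref{thm:PX}(1), $\rho$ is not generic on any connected orientable
subsurface of positive genus. For a frame, write
$$
\Lambda=\langle a,b,x_1,\dots,x_r\rangle
$$
for the image of $\pi_1(\Sigma)$.

Suppose that $P_1=M_1$ and $P_2=M_2$ are both crosscaps. Then $M_1M_2$ is a
two-sided simple curve, and
$$
M_1^2M_2^2=(M_1M_2)\cdot M_2^{-1}(M_1M_2)M_2 .
$$
Cutting along it replaces the two crosscaps by two holes, the first of
which is $M_1M_2$. So for $Z=M_1M_2$, as for $Z=X_1$, the loop $B^{-1}Z$ is
a handle curve and the pair $(B^{-1}ZA,B)$ generates a handle.

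\begin{lemma}\label{lem:pin}
Every handle curve has finite order, and some handle has non-abelian
image.
\end{lemma}
\begin{proof}
If all handle curves were central, then $a$, $b$, all $x_i$ and all
products $m_im_j$ of two crosscaps would be central. Then $\rho(\pi)$ would
be abelian. So if the lemma fails, there is a frame with $s=b^{-1}\ne\pm1$
for which one of the following holds:
\begin{enumerate}
\item[(i)] $s$ has infinite order;
\item[(ii)] every handle has abelian image.
\end{enumerate}
Put $L=\Pin(s)$ in case (i) and $L=\Spin(s)$ in case (ii). We consider only
frames with this same loop $B$. In each of them $\Lambda\subset L$, and
$m_1m_2\in L$ if the first two pieces are crosscaps. In case (i) this holds
because a non-dense group containing $s$ lies in $\Pin(s)$. In case (ii) it
follows by applying the hypothesis to the handles $(B^{-1}ZA,B)$.

Since $\rho$ is generic, some crosscap $M$ has $m\notin\Pin(s)$. Move it to
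the first place, and put
$$
K=L\cap m^{-1}Lm .
$$
The image of $K$ in $\SO$ preserves two distinct lines. So it is an abelian
group of exponent at most two, and it is trivial in case (ii). In
particular $s\notin K$, and in case (i) also $s^2\notin K$. We have
$m^2\in K$. The slide (S) shows that $y=x_2$ lies in $K$.

\medskip
\noindent{\sl Case 1:} Some other piece has $x_i\ne\pm1$. Move it to the
second place. Then $K$ is not central, so we are in case (i). The twist (T)
with $j=1$ keeps $B$ and $M$, and replaces $y$ by its conjugate under
$sm^2$. This conjugate also lies in $K$. It equals $\pm sys^{-1}$, because
$m^2$ and $y$ commute up to sign. If $y$ is a flip, then $sys^{-1}=s^2y$,
and so $s^2\in K$, which is false. We have shown that in any of our frames,
a crosscap outside $\Pin(s)$ cannot be followed by a flip.

Hence $y\in\Spin(s)$. The element $y'=my^{-1}m^{-1}$ of $L$ is not central,
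and its axis differs from that of $s$. So $y'$ is a flip. After the slide
(S) and one braid move, the crosscap $my\notin\Pin(s)$ is followed by an
$L$-conjugate of $y'$. This contradicts the previous paragraph.

\medskip
\noindent{\sl Case 2:} All the other $x_i$ are central. Then $n_0=0$ and
$k\ge4$, so we may take the second piece to be a crosscap $M_2$. From
$mm_2\in L$ we get $m_2\notin\Pin(s)$. Case 1, applied to $M_2$, shows that
$m^2$ is central. So the twist (T) with $j=1$ replaces $m_2$ by
$sm_2s^{-1}$, and $msm_2\in L$. Therefore
$$
msm^{-1}=(msm_2)(mm_2)^{-1}\in L .
$$
This says that $s\in K$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:finite}
Every orientable subsurface of genus one has finite image. Every simple
closed curve that is disjoint from a handle has finite order.
\end{lemma}
\begin{proof}
Take standard generators $A,B,Z_1,\dots,Z_\ell$ of the subsurface. For
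$S\in\Ss$, each $SZ_i$ is a handle curve. The image is not dense, so we may
assume that it lies in the normalizer of a circle. If it lies in the
circle, it is generated by the commuting torsion elements $a$, $b$ and
$s_1z_i$, and it is finite.

Otherwise, after replacing $A$ by some $B^{-1}Z_iA$ if necessary, we may
assume that the image of the handle contains a flip. Then one of
$s_1,s_2,s_3$ lies in the circle and the other two are flips. For each $i$,
some $s_jz_i$ lies in the circle, and it has finite order by
Lemma~\ref{lem:pin}. So the image is generated by one flip and finitely
many torsion elements of the circle. It is finite.

A two-sided curve disjoint from a handle lies, with that handle, in an
orientable subsurface of genus one. For a one-sided curve, apply this to
the boundary of its M\"obius band neighbourhood.
\end{proof}

For a totally real number field $F\subset\R$, let $\HH(F)$ denote the
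quaternions with coordinates in $F$. Every finite subgroup of $G$ is
conjugate into some $\HH(F)$. At a finite place of $F$, the norm one group
of $\HH(F)$ embeds in $\operatorname{SL}_2$ of a local field, and so acts
on a Bruhat--Tits tree. An element is elliptic on this tree, meaning that
it has a fixed point, exactly when its trace is integral at that place. We
use Serre's lemma \cite[I.6.5]{Se}: if finitely many automorphisms of a
tree and their pairwise products are elliptic, then they have a common
fixed point.

\begin{lemma}\label{lem:criterion}
Let $g_1,\dots,g_\ell\in G\cap\HH(F)$. If the traces of all $g_i$ and all
$g_ig_j$ are algebraic integers, then the $g_i$ do not generate a dense
subgroup of $G$.
\end{lemma}
\begin{proof}
By Serre's lemma, the group has a fixed point on the tree of every finite
place. So all its traces are algebraic integers in $F$. Since $F$ is
totally real, their Galois conjugates are traces of unit quaternions and
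lie in $[-2,2]$. Only finitely many integers of $F$ have this property.
\end{proof}

\subsection{Genus at least four}
Suppose that $k\ge4$. The complement of a one-sided simple curve is either
orientable of genus at least two or non-orientable of genus at least three.
In both cases it contains a handle. So every one-sided simple curve has
finite order, by Lemma~\ref{lem:finite}.

Choose a frame whose handle has non-abelian image. For $S\in\Ss$, the loop
$SP_i$ is a handle curve or a one-sided simple curve, as one sees by moving
$P_i$ to the first place. The loops $P_i$, and $P_iP_j$ for $i<j$, are
simple curves disjoint from the handle. So all these loops have finite
order.

Conjugate the finite group $\langle a,b\rangle$ into some $\HH(F)$. By
Lemma~\ref{lem:H}, the elements $1,s_1,s_2,s_3$ form a basis of $\HH$. The
coordinates of $p_i$ are therefore determined linearly by the totally real
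numbers $\tr p_i$ and $\tr(s_jp_i)$. After enlarging $F$, we have
$p_i\in\HH(F)$ for all $i$. Lemma~\ref{lem:criterion}, applied to
$s_1,s_2,p_1,\dots,p_r$, shows that $\rho$ is not generic. This
contradiction proves Proposition~\ref{prop:handle} for $k\ge4$.

\subsection{Genus three}
Suppose that $k=3$, so that $n_0\ge1$. Each frame has one crosscap. We
order the pieces so that $P_1=M$ is the crosscap and $Y=P_2$ is a
non-central hole. The group $\Lambda$ is finite, and
$\rho(\pi)=\langle\Lambda,m\rangle$.

\begin{lemma}\label{lem:square}
In some frame, $m^2\ne\pm1$.
\end{lemma}
\begin{proof}
Suppose not. The identity in (S) then gives $my^{-1}m^{-1}=\pm y$. So in
every frame, $m$ preserves the axis of $y$.

Because $m^2$ is central, dragging the crosscap around a loop of $\Sigma$
conjugates $m$ by the value of that loop, and changes the other generators
at most by signs. Explicitly, the twist (T) with $j=1$, followed by an inner
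automorphism and a handle move, conjugates $m$ by $s^{-1}$. This can be done
for any $S\in\Ss$. Full braid twists conjugate $m$ by $x_2\cdots x_j$, for
any $j$. These elements generate $\Lambda$ up to sign.

Hence $hmh^{-1}$ preserves the axis of $y$ for every $h\in\Lambda$. The
$\Lambda$-orbit of this axis is then a finite set of lines that is
invariant under both $\Lambda$ and $m$. So $\rho$ is not generic, a
contradiction.
\end{proof}

Fix a frame with $m^2\ne\pm1$. Then $m$ has finite order, $\tr m\ne0$, and
$$
m=(1+m^2)/\tr m .
$$
So after a conjugation, $\rho(\pi)\subset\HH(F)$ for some totally real
$F$. For $i\ge2$ the loop $MP_i$ is the crosscap of another frame, so it has
finite order. Now apply Lemma~\ref{lem:criterion} to
$s_1,s_2,m,p_2,\dots,p_r$. Since $\rho$ is generic, one of $\tr(s_1m)$ and
$\tr(s_2m)$ is not an algebraic integer. After a handle move we may assume
that this is the trace of $w=sm$, where $s=b^{-1}$. Choose a finite place
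at which $w$ is hyperbolic on the tree. In particular, $w$ has infinite
order.

\begin{lemma}\label{lem:commute}
The elements $y$ and $w$ commute.
\end{lemma}
\begin{proof}
The subtrees $\Fix(s)$ and $\Fix(m)$ are non-empty and disjoint. The
shortest segment $I$ between them lies on the translation axis of $w=sm$;
see \cite[I.6.5]{Se}. The element $y$ fixes a point of $\Fix(s)$, because
$\Lambda$ is finite. It also fixes a point of $\Fix(m)$, by Serre's lemma,
because $m$, $y$ and $my$ have finite order. Hence $y$ fixes $I$ pointwise.
So $w^2y$ carries an edge of $I$ to a different edge of the axis of $w$,
pointing in the same direction along it. It follows that
$\rho(\delta)=w^2y$ is hyperbolic, and $\delta$ has infinite order.

Let $\rho_t$ be the orbit of $\rho$ under the flow of $\delta$. The images
of $\rho$ under the powers of the Dehn twist are dense in this circle. By
Lemma~\ref{lem:finite}, each of them restricts on $\pi_1(\Sigma)$ to a
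representation with finite image and with traces in $F$. Such images have
bounded order, so there are only finitely many conjugacy classes of such
restrictions. By continuity, all $\rho_t$ are conjugate to $\rho$ on
$\pi_1(\Sigma)$. The non-central element $\rho_t(M^2)$ determines
$\rho_t(M)$ up to sign, and the sign is constant because the trace is
non-zero and continuous. Thus every $\rho_t$ is conjugate to $\rho$.

If both sides of $\delta$ had non-abelian image, then conjugating one side
by a non-central element would change the conjugacy class of $\rho$. So
one side has abelian image. If it were the side generated by
$U,V,P_3,\dots,P_r$, then \eqref{eq:klein} would give
$$
\rho(\delta)^{-1}=p_3\cdots p_r\,u^2 .
$$
This is a product of commuting elements of finite order, since $u$ is
conjugate to $b$. But $\delta$ has infinite order. Hence the abelian side
is the one with image $\langle w,y\rangle$.
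\end{proof}

Finally, apply the twist (T) with $j=1$. It keeps $B$ and $M$, and hence
$w$. It replaces $y$ by $hyh^{-1}$, where $h=sm^2=wm$.
Lemma~\ref{lem:commute} applies to the new frame as well, so the
non-central elements $y$ and $hyh^{-1}$ both lie in $\Spin(w)$. Therefore
$h\in\Pin(w)$, and so $m\in\Pin(w)$. Since $m^2\ne-1$, the element $m$ is
not a flip. Thus $m$ commutes with $w$, and with $s=wm^{-1}$. Then $w=sm$
is a product of two commuting elements of finite order. This contradicts
the choice of $w$, and completes the proof of
Proposition~\ref{prop:handle}.\qed

\end{document}
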